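\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cyc}[1]{\mathbb Z/_{\!#1}}

\begin{document}

\title{Complexity and $T$-invariant of Abelian and Milnor groups by counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the two-sided estimates of Pervova and
Petronio for the complexity of the Milnor groups and of the finite
Abelian groups. The lower bounds come from one observation: every
torsion element of the Abelianization of a finitely presented group is
obtained by erasing letters from the product of the relations. No
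matrix reduction and no determinant is needed. A similar count gives
the lower bound for Delzant's $T$-invariant, while the upper bounds for
this invariant are read off explicit presentations, with better
constants than the original ones.
\vspace{2mm}

\noindent MSC (2020): 20F05 (primary), 57M07, 20F65 (secondary).
\end{abstract}

\section*{Introduction}

A closed 3-manifold of small complexity, in the sense of
Matveev~\cite{Ma90}, has a fundamental group with a short presentation.
This led Matveev and Pervova~\cite{MaPe} to study the least length of a
presentation of a group, which they called its complexity. Pervova and
Petronio~\cite{PP} then estimated it from both sides for all the finite
groups acting freely and linearly on $S^3$, as listed by
Milnor~\cite{Mil}. Our purpose is to simplify the proof of this result,
which is \cite[Theorem~3.10]{PP} and appears below, with the same
constants, as Theorem~\ref{main:thm}.

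The substantial half of the theorem is the lower bound, which compares
the length of a presentation with the order of the torsion of the
Abelianization. In~\cite{PP} one diagonalizes the relation matrix,
follows the divisibility of its minors through the row and column
operations, and bounds a minor by Hadamard's inequality. The
alternative treatment of Babenko, Balacheff and Bulteau~\cite{BBB} also
rests on minors and Hadamard's inequality. The bound is a form of what
is known as Gabber's lemma~\cite[Lemma~1]{So} (see
also~\cite{Sa,ABFG}), and all the proofs of it that we know go through
a determinant or a covolume. We replace these tools by taking
fractional parts. This shows that each torsion element is represented
by a subset of the letters of the relations, so a presentation of
length $L\geqslant1$ leaves room for fewer than $2^L$ such elements
(Theorem~\ref{erase:thm}). Reducing coefficients modulo $1$ is a
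classical device, familiar from the proof of Gordan's
lemma~\cite[Section~1.2]{Fu}, but we have not seen it used for this
estimate.

For the upper bound we keep the idea of~\cite{PP}, namely repeated
squaring applied to the standard presentations, and we claim no novelty
for it. We arrange it according to Horner's rule, as is customary for
short presentations~\cite{GKKL}, so that the new relations can be
listed and counted at once (Proposition~\ref{power:prop}). The proof of
Theorem~\ref{main:thm} consists of Theorem~\ref{erase:thm},
Proposition~\ref{power:prop} and a table.

The paper~\cite{PP} also deals with the $T$-invariant of
Delzant~\cite{Del}, and here the saving is larger. We obtain the lower
bound by counting characters (Theorem~\ref{T:lower:thm}). The idea of
lifting a character to $\R$ and evaluating it on the relations is
borrowed from the Milnor--Wood inequality~\cite{Mil58,Wo}. The upper
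bounds are deduced in~\cite{PP} from a study of the average length of
the relations in a minimal presentation and, for some groups, from
triangulations of Seifert manifolds. Neither is necessary, because
Proposition~\ref{power:prop} and the same table give stronger bounds
(Theorems~\ref{Abelian:thm},~\ref{T:Milnor:thm}
and~\ref{Zaremba:thm}). We close by shortening the arithmetic step in
the estimates of~\cite{PP} for 3-manifolds, whose topological input we
leave as it is.

\section{Main definitions}
This section fixes the terminology. All presentations are finite.

\begin{definition}
The \emph{length} of $\langle a_1,\ldots,a_n|\ r_1,\ldots,r_m\rangle$
is the total number $|r_1|+\ldots+|r_m|$ of letters $a_j^{\pm1}$ in its
relations. The least length of a presentation of $G$ is the
\emph{complexity} $c(G)$.
\end{definition}

\begin{definition}
A presentation is \emph{triangular} if no relation is longer than $3$.
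The \emph{$T$-invariant} $T(G)$ is the least number of relations of
length exactly $3$ in a triangular presentation of $G$.
\end{definition}

A relation $xyw$ starting with two letters $x,y$ can be traded for the
relations $b^{-1}xy$ and $bw$, where $b$ is a new generator. Iterating,
we see that any presentation of $G$ whose relations all have length at
least $2$ gives
\begin{equation}\label{T:eq}
T(G)\leqslant (|r_1|-2)+\ldots+(|r_m|-2).
\end{equation}
Throughout, $d(G)=|\Tor(G/[G,G])|$ is the number of elements of finite
order in the Abelianization of $G$.

\section{Lower estimates}
The two results of this section hold for every finitely presented
group, and they are independent of each other.

\paragraph{Group complexity}
The following statement contains \cite[Theorem~2.2]{PP}.

\begin{theorem}\label{erase:thm}
Let $G=\langle a_1,\ldots,a_n|\ r_1,\ldots,r_m\rangle$, and let $w$ be
the word $r_1\cdots r_m$, written without cancellations. Then every
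torsion element of $G/[G,G]$ is represented by a word obtained by
erasing letters from $w$. Consequently
$$c(G)\geqslant\log_2 d(G),$$
and the inequality is strict unless $G$ is free.
\end{theorem}

\begin{proof}
We have $G/[G,G]=\Z^n/\langle R_1,\ldots,R_m\rangle$, where $R_i$ is
the vector of exponent sums of $r_i$. If $v\in\Z^n$ represents a
torsion element, then $v=\sum t_iR_i$ with rational $t_i$. Subtracting
$\sum\lfloor t_i\rfloor R_i$ does not change the element, so we may
assume that $0\leqslant t_i<1$.

Now each letter $a_j$ of $w$ contributes to the coordinate $v_j$ a
number in $[0,1)$, and each letter $a_j^{-1}$ a number in $(-1,0]$.
Hence $w$ contains at least $v_j$ letters $a_j$ if $v_j>0$, and at
least $|v_j|$ letters $a_j^{-1}$ if $v_j<0$. Keeping just that many for
each $j$, and erasing everything else, we get a word with vector of
exponent sums $v$.

If $w$ has length $L$, there are $2^L$ ways of erasing letters, so
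$d(G)\leqslant 2^L$. If $G$ is not free then $L\geqslant 1$, and two
different ways (erasing all the letters, or none) give the identity, so
$d(G)<2^L$.
\end{proof}

\begin{remark}
The better constant of \cite[Remark~2.3]{PP} follows too. If
$a_j^{\pm1}$ occurs $l_j\geqslant1$ times in $w$, the proof confines
$v_j$ to an open or half-open interval of length $l_j$. This leaves at
most $l_j\leqslant 3^{l_j/3}$ values for $v_j$, whence
$c(G)\geqslant 3\log_3d(G)$.
\end{remark}

\paragraph{The $T$-invariant}
To prove \cite[Theorem~2.7]{PP} we count characters rather than
elements.

\begin{theorem}\label{T:lower:thm}
If $d'(G)$ is the largest odd divisor of $d(G)$, then
$$T(G)\geqslant\log_3d'(G).$$
\end{theorem}

\begin{proof}
Fix a triangular presentation realizing $T(G)$, and let $F$ be the free
group on its generators. The elements of odd order of $G/[G,G]$ form a
direct summand $B$ of order $d'(G)$. Using a projection onto $B$, we
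view each of the $|B|$ homomorphisms $\chi:B\to\R/\Z$ as defined on
$G$. Since $\chi$ never takes the value $\frac12$, it lifts to a
homomorphism $\theta_\chi:F\to\R$ sending every generator into
$(-\frac12,\frac12)$.

The value of $\theta_\chi$ on a relation is an integer. It is therefore
$0$ if the relation has length at most $2$, and one of $-1,0,1$ if it
has length $3$. These values determine $\chi$. Indeed, if $\theta_\chi$
and $\theta_\psi$ agree on the relations, their difference induces a
homomorphism $G/[G,G]\to\R$. This must vanish on the finite group $B$,
and reducing modulo $1$ we find $\chi=\psi$. Thus
$|B|\leqslant 3^{T(G)}$.
\end{proof}

\section{Abelian and Milnor groups}
We now construct short presentations and compare them with the bounds
of the previous section.

\paragraph{Milnor groups}
Milnor's list~\cite{Mil} consists of the finite cyclic groups and of
the products $H\times\cyc q$, where $q\geqslant1$ is coprime with $|H|$
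and $H$ is one of the following:
\begin{enumerate}
\item $Q_{4n}=\langle x,y|\ x^{-1}yxy,\ x^{-2}y^n\rangle$, with
$n\geqslant2$;
\item $D_{2^hn}=\langle x,y|\ x^{2^h},\ y^n,\ xyx^{-1}y\rangle$, with
$h\geqslant3$ and odd $n\geqslant3$;
\item $P_{24}$, $P_{48}$, $P_{120}$, given by
$\langle x,y|\ x^{-1}yxyxy,\ x^{-2}y^j,\ x^4\rangle$ with $j=3,4,5$;
\item $P'_{8\cdot3^h}=\langle x,y,z|\ x^{-1}yxy,\ x^{-2}y^2,\
zxz^{-1}y^{-1},\ zyz^{-1}y^{-1}x^{-1},\ z^{3^h}\rangle$, with
$h\geqslant2$.
\end{enumerate}
These presentations are long only because they contain high powers of
generators, which the next result removes.

\begin{proposition}\label{power:prop}
Let $G$ have a presentation with $m$ relations, each of length at least
$2$. Mark in the relations $k\geqslant0$ disjoint subwords, each a
power of a generator with exponent at least $2$. If $N$ is the product
of these exponents and $u$ is the number of unmarked letters, then
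$$c(G)\leqslant4\log_2N+u-k,\qquad T(G)\leqslant2\log_2N+u+k-2m.$$
\end{proposition}

\begin{proof}
Given a marked power $a^p$, write
$p=2^s+\sum_{i=0}^{s-1}\varepsilon_i2^i$ with
$\varepsilon_i\in\{0,1\}$. Put $b_s=a$ and define new generators
$b_{s-1},\ldots,b_1$ by the $s-1$ relations
$$b_i^{-1}b_{i+1}^2a^{\varepsilon_i}.$$
These relations say that $b_i=a^{\lfloor p/2^i\rfloor}$, so we can
replace the marked power by $b_1^2a^{\varepsilon_0}$ without changing
the group.

Once this is done for all the marked powers, the $m$ old relations have
total length at most $u+3k$, each still having length at least $2$.
There are at most $\log_2N-k$ new relations, each of length $3$ or $4$.
Adding up the lengths gives the first inequality, and~(\ref{T:eq})
gives the second one.
\end{proof}

\paragraph{Cyclic and Abelian groups}
The first application covers Proposition~3.1 and Theorems~3.6 and~3.9
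of~\cite{PP}. In the last of these the coefficient $\frac72$ becomes
$2$.

\begin{theorem}\label{Abelian:thm}
If $G$ is a direct product of $k\geqslant1$ non-trivial finite cyclic
groups, then
$$\log_2|G|<c(G)<4\log_2|G|+2k(k-1).$$
For $k=1$ we also have
$\log_3d'(G)\leqslant T(G)\leqslant2\log_2|G|-1$.
\end{theorem}

\begin{proof}
Present $G$ by $k$ powers and $k(k-1)/2$ commutators, and mark the
powers. Then $N=|G|=d(G)$ and $u=2k(k-1)$. Apply
Proposition~\ref{power:prop} and Theorems~\ref{erase:thm}
and~\ref{T:lower:thm}.
\end{proof}

\paragraph{Other Milnor groups}
We come to the main result.

\begin{theorem}\label{main:thm}
For each group $H$ in the above list and each $q\geqslant1$ coprime
with $|H|$, the complexity of $G=H\times\cyc q$ satisfies the
corresponding line below, whose left-hand side is $\log_2d(G)$:
$$\begin{array}{r@{\ <\ }c@{\ <\ }l}
\log_2q+2 & c(Q_{4n}\times\cyc q) & 4(\log_2q+2)+4\log_2n+6,\\[2pt]
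\log_2q+h & c(D_{2^hn}\times\cyc q) & 4(\log_2q+h)+4\log_2n+12,\\[2pt]
\log_2(3q) & c(P_{24}\times\cyc q) & 4\log_2(3q)+17,\\[2pt]
\log_2q+1 & c(P_{48}\times\cyc q) & 4(\log_2q+1)+20,\\[2pt]
\log_2q & c(P_{120}\times\cyc q) & 4\log_2q+25,\\[2pt]
\log_2(3^hq) & c(P'_{8\cdot3^h}\times\cyc q) & 4\log_2(3^hq)+29.
\end{array}$$
\end{theorem}

\begin{proof}
Present $G$ by adjoining to the presentation of $H$ a generator $a$,
the relation $a^q$, and the commutators of $a$ with the two or three
generators of $H$. Mark powers as in the following table, whose last
two columns are for later use.
$$\begin{array}{l|c|l|c|r||c|c}
H & d(G) & \mbox{marked} & N & \multicolumn{1}{c||}{u} & m & u+k-2m\\ \hline
Q_{4n} & 4q & y^n,\ a^q & nq & 6+8=14 & 5 & 6\\
D_{2^hn} & 2^hq & x^{2^h},\ y^n,\ a^q & 2^hnq & 4+8=12 & 6 & 3\\
P_{24} & 3q & a^q & q & 15+8=23 & 6 & 12\\
P_{48} & 2q & a^q & q & 16+8=24 & 6 & 13\\
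P_{120} & q & a^q & q & 17+8=25 & 6 & 14\\
P'_{8\cdot3^h} & 3^hq & z^{3^h},\ a^q & 3^hq & 17+12=29 & 9 & 13
\end{array}$$
The column $d(G)=q\cdot d(H)$ is found by writing the relations of $H$
additively. In the four cases of the list they reduce to:
\begin{enumerate}
\item $2y=0$ and $2x=ny$, so $d(H)=4$;
\item $y=0$ and $2^hx=0$, so $d(H)=2^h$;
\item $x=-3y$ and $(6+j)y=12y=0$, so $d(H)=3,2,1$ for $j=3,4,5$;
\item $x=y=0$ and $3^hz=0$, so $d(H)=3^h$.
\end{enumerate}
Being finite and non-trivial, $G$ is not free, and
Theorem~\ref{erase:thm} gives the lower bounds.

Proposition~\ref{power:prop} gives $c(G)<4\log_2N+u$. The inequality is
strict for $q\geqslant2$ because $k\geqslant1$, and for $q=1$ because
we then omit $a$ and its relations, which lowers $u$ and does not
affect $N$. This is exactly the stated upper bound in every line but
the third, where it suffices to note that $23<4\log_23+17$.
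\end{proof}

The same presentations control the $T$-invariant.

\begin{theorem}\label{T:Milnor:thm}
Let $G$ be as in Theorem~\ref{main:thm}, let $N$ be as in the table,
and let $\tau$ be the entry in its last column. Then
$$\log_3d'(G)\leqslant T(G)\leqslant2\log_2N+\tau.$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:lower:thm} and Proposition~\ref{power:prop}. For
$q=1$ we again omit $a$ and its relations. This only lowers $u+k-2m$,
to which the marked relation $a^q$ contributes $-1$ and each commutator
contributes $2$.
\end{proof}

\begin{remark}
Since $\tau\leqslant14$, this implies \cite[Theorem~3.14]{PP}, where
the upper bounds are $\frac{50}{13}\log_2N+24$ in case~3 of the list
and $\frac{50}{13}\log_2N+29$ in case~4.
\end{remark}

\section{Further asymptotically exact estimates}
In cases~1 and~2 of the list, the parameter $n$ appears in the upper
bound only. It is eliminated in \cite[Section~4]{PP} under an
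arithmetic hypothesis, and we now recover the resulting estimates.

\paragraph{Zaremba pairs}
Coprime integers $p>q\geqslant1$ form a \emph{Zaremba pair} if in the
continued fraction $p/q=[a_1;a_2,\ldots,a_l]$, written with
$a_l\geqslant2$, no $a_i$ exceeds $5$. For groups we only need the
consequence $p<6q$.

\begin{theorem}\label{Zaremba:thm}
Let the parameters be as in Theorem~\ref{main:thm}.
\begin{enumerate}
\item If $(n,q)$ is a Zaremba pair and $G=Q_{4n}\times\cyc q$, then
\begin{gather*}
\log_2q+2<c(G)<8(\log_2q+2)+9,\\
\log_3q\leqslant T(G)<4\log_2q+12.
\end{gather*}
\item If $(n,2^{h-2}q)$ is a Zaremba pair and
$G=D_{2^hn}\times\cyc q$, then
\begin{gather*}
\log_2q+h<c(G)<8(\log_2q+h)+15,\\
\log_3q\leqslant T(G)<4(\log_2q+h)+5.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N<6q^2$ in the first case and $N<\frac64(2^hq)^2$ in the
second one. Insert this in $c(G)<4\log_2N+u$ and
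$T(G)\leqslant2\log_2N+\tau$, using $4\log_26<11$. The lower bounds
are those of Theorems~\ref{main:thm} and~\ref{T:Milnor:thm}.
\end{proof}

This implies \cite[Theorem~4.7]{PP}, where the upper bounds for $T(G)$,
obtained from Seifert manifolds, are $6\log_2q+18$ and
$6(\log_2q+h)+6$.

\paragraph{Estimates for manifolds}
What~\cite{PP} adds to earlier work in order to treat 3-manifolds is a
bound on $S(p,q)=a_1+\ldots+a_l$. It can be proved by a single
induction.

\begin{proposition}\label{S:prop}
Every Zaremba pair $(p,q)$ satisfies $S(p,q)\leqslant3\log_2p$.
\end{proposition}

\begin{proof}
Put $\lambda=2^{1/3}$. Then $a\geqslant\lambda^a$ for $a=2,3,4,5$, and
$1+\lambda^{-5}>1.3>\lambda$. Let $p_i$ be the numerator of
$[a_i;a_{i+1},\ldots,a_l]$ and let $S_i=a_i+\ldots+a_l$, with
$p_{l+1}=1$ and $S_{l+1}=0$. The inequality $p_i\geqslant\lambda^{S_i}$
holds for $i=l+1$ and $i=l$. For smaller $i$, descending induction
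gives
$$p_i=a_ip_{i+1}+p_{i+2}\geqslant(a_i+\lambda^{-5})\lambda^{S_{i+1}}
\geqslant\lambda^{S_i}.$$
The case $i=1$ is the statement.
\end{proof}

\begin{remark}
Let $p>q>1$ be coprime, and let $M_{p,q}$ be the Seifert manifold
$(S^2;(2,1),(2,1),(p,q),-1)$, in the notation of~\cite{MarPet}. The
first homology groups of $L_{p,q}$ and $M_{p,q}$ have orders $p$ and
$4q$. Two results on Matveev's complexity are quoted in~\cite{PP}. By
\cite[Theorem~1.11]{MarPet},
$$c(L_{p,q})\leqslant S(p,q)-3,\qquad c(M_{p,q})\leqslant S(p,q)+1.$$
By \cite[Theorem~1]{MaPe}, $c(M)\geqslant2\log_5|\Tor H_1(M)|-1$ for
every closed orientable irreducible $M$ other than $L_{3,1}$. For a
Zaremba pair, Proposition~\ref{S:prop} and $p<6q$ turn these into the
estimates of \cite[Theorem~4.5]{PP}:
\begin{gather*}
2\log_5p-1\leqslant c(L_{p,q})\leqslant3\log_2p-3\qquad(p\ne3),\\
2\log_5q\leqslant c(M_{p,q})<3\log_2q+9.
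\end{gather*}
The restriction $p\ne3$ is needed because $c(L_{3,1})=0$. The two
quoted results are used nowhere else in this paper.
\end{remark}

\end{document}
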